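\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\er{\varepsilon}
\def\ze{\zeta}
\def\ph{\varphi}
\def\oo{\omega}
\def\L{\Lambda}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\n{\nabla}
\def\dd{\partial}
\def\div{\operatorname{div}}
\def\rot{\operatorname{rot}}
\def\tr{\operatorname{tr}}
\def\cQ{\mathcal{Q}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cE{\mathcal{E}}
\def\ls{\lesssim}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

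\title{Regularity of electromagnetic fields in Lipschitz domains:
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the ``weak'' and the ``strong'' extended Maxwell operators with
coefficients of class $W^1_3$ in an arbitrary bounded Lipschitz domain. They
coincide if and only if the curvature forms of the mollified boundaries are
uniformly bounded from below with a relative bound less than one. In this case the
fields are also $W^1_p$-regular for $6/5<p<2$. This contains the theorem of Filonov
and Prokhorov on domains locally diffeomorphic to convex ones. For electric fields and
all $6/5<p<3$, regularity is shown to be equivalent to an explicit condition on the
oscillation of the normal and the Green function. For Lyapunov domains and H\"older
coefficients this condition is purely geometric, and it governs magnetic fields too.%
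\footnote{Key words and phrases: Maxwell operator, Lipschitz domains,
Gaffney--Friedrichs inequality, Hardy inequality on a tree.}
\end{abstract}

\section*{Introduction}
\subsection{Functional spaces}
Consider a bounded domain $\O\subset\R^3$ whose boundary is locally the graph of a
Lipschitz function. The permittivity $\er$ and the permeability $\mu$ are real
symmetric matrix functions. Each of them, denoted by $s$, is subject to the conditions
\begin{equation}\label{01}
0<s_-I\le s(x)\le s_+I,\qquad s\in W^1_3(\O).
\end{equation}
Electric and magnetic fields in a perfectly conducting cavity belong to the spaces
\begin{align*}
F(\O,\er,\tau)&=\{E\in L_2:\ \rot E,\ \div(\er E)\in L_2,\ E_\tau|_{\dd\O}=0\},\\
F(\O,\mu,\nu)&=\{H\in L_2:\ \rot H,\ \div(\mu H)\in L_2,\ (\mu H)_\nu|_{\dd\O}=0\}.
\end{align*}
We want to describe all the domains in which
\begin{equation}\label{02}
F(\O,\er,\tau)\subset W^1_2(\O),\qquad F(\O,\mu,\nu)\subset W^1_2(\O).
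\end{equation}
It is enough to deal with real fields. The two cases are treated together, in the
following notation:
$$
\begin{array}{lllll}
\text{electric case:}& s=\er,& u=E,& Du=(\rot u,\ \div(su)),& u_\tau=0;\\[2pt]
\text{magnetic case:}& s=\mu,& u=\mu H,& Du=(\rot(s^{-1}u),\ \div u),& u_\nu=0.
\end{array}
$$
The last column is called {\it the boundary condition}. It means that extension by
zero commutes with $\rot$, respectively with $\div$, and so it makes sense on any open
part of the boundary. For Sobolev fields it can be read in the sense of traces.
For $6/5<p<3$ put
$$
F_p(\O)=\{u\in L_2(\O):\ Du\in L_p(\O),\ u\text{ satisfies the boundary condition}\},
$$
with the norm $\|u\|_{L_2}+\|Du\|_{L_p}$. For these $p$ we have $W^1_p\subset L_2$, and
multiplication by $s^{\pm1}$ is bounded in $W^1_p$. Hence $F_p$ contains every field of class
$W^1_p$ that satisfies the boundary condition, and each inclusion in \eqref{02} takes the form
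$F_2\subset W^1_2$.

\begin{defi}
A point $z\in\dd\O$ is {\it $p$-regular} (in the electric or in the magnetic case) if it has a
neighbourhood $\cU$ such that all $u\in F_p(\O)$ belong to $W^1_p(\O\cap\cU)$.
\end{defi}

At such a point the closed graph theorem gives
\begin{equation}\label{03}
\|u\|_{W^1_p(\O\cap\cU)}\le C\|u\|_{F_p(\O)}.
\end{equation}
Inside $\O$ the fields are always regular (Lemma \ref{lint}). Thus $F_p\subset W^1_p(\O)$ if and
only if all boundary points are $p$-regular, and then the two norms are equivalent on $F_p$.

\subsection{Maxwell operator}
The extended Maxwell operator
$$
{\cal L}(E,\ph,H,\eta)=i\left(\er^{-1}\rot H+\n\eta,\ -\div(\mu H),\
-\mu^{-1}\rot E-\n\ph,\ \div(\er E)\right)
$$
with the domain $F(\O,\er,\tau)\oplus W^1_2\oplus F(\O,\mu,\nu)\oplus\mathring W^1_2$ is
self-adjoint in $L_2$ with the weight $(\er,1,\mu,1)$. Its part in the subspace where
$\ph=\eta=0$, $\div(\er E)=\div(\mu H)=0$ and $(\mu H)_\nu=0$ is the Maxwell operator $\cal M$;
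see \cite{BS,FP}. These are the ``weak'' operators. Their restrictions to $W^1_2$ are the
``strong'' operators ${\cal L}_s$, ${\cal M}_s$. So ${\cal L}={\cal L}_s$ is equivalent to
\eqref{02}, and it implies ${\cal M}={\cal M}_s$.

\subsection{Domains}
Fix $z\in\dd\O$. Choose coordinates $x=(x',x_3)$ such that $z=0$ and, near the origin, $\O$
coincides with
$$
\L=\{x_3>\phi(x')\},\qquad \phi:\R^2\to\R,\quad |\n\phi|\le K.
$$
We measure the bending of the boundary in two ways.

{\it Curvature forms.} Fix an even function $\oo\ge0$ of class $C_0^\infty$ in the unit disc, with
integral one. For $0<h\le1$ put $\oo_h=h^{-2}\oo(\cdot/h)$ and
$$
\phi_h=\oo_h*\phi+(K+1)h,\qquad \L_h=\{x_3>\phi_h(x')\}.
$$
Then $h\le\phi_h-\phi\le(2K+1)h$. Let $\Phi_h=(\dd_j\dd_k\phi_h)_{j,k=1}^3$; the third row and
column of this matrix vanish. Denote by $X_h(r)$ the set of fields from $W^1_2(\L_h)$ which
satisfy the boundary condition on $\dd\L_h$ and are supported in the ball $B_r=B_r(0)$. On this
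set we define, in the electric and the magnetic case respectively,
\begin{align*}
\cK_h[u]&=\int_{\R^2}\big(\<su,u\>\tr(s\Phi_h)-\<\Phi_hsu,su\>\big)\,dx',
& A(u)&=s^{1/2}(\n u)s^{1/2};\\
\cK_h[u]&=\int_{\R^2}\<\Phi_hu,u\>\,dx', & A(u)&=s^{-1/2}(\n u)s^{1/2}.
\end{align*}
In the integrals $s$ and $u$ stand for the traces on $\dd\L_h$, and $(\n u)_{kj}=\dd_ju_k$.
Matrices carry the Hilbert--Schmidt norm. For $s=I$ the forms $\cK_h$ are those of the mean
curvature and of the second fundamental form of $\dd\L_h$.

\begin{defi}
The function $\phi$ is {\it $\de$-convex} at the origin if its distributional Hessian satisfies
\begin{equation}\label{04}
\sum_{j,k=1}^2(\dd_j\dd_k\phi,\ \xi_j\xi_k)\ge-\de\|\xi\|^2_{W^{1/2}_2(\R^2)}
\end{equation}
for all $\xi\in C_0^\infty(\R^2,\R^2)$ supported in some fixed neighbourhood of the origin.
\end{defi}

{\it Oscillation of the normal.} Write $t=x_3-\phi(x')$ and
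$[f]_{q,G}=(|G|^{-1}\int_G|f|^q)^{1/q}$. For a square $Q\subset\R^2$ with side $\ell_Q$, let $kQ$
be the concentric square with side $k\ell_Q$, and let
$$
T(Q)=\{x'\in Q,\ 0<t<\ell_Q\},\qquad W(Q)=\{x'\in Q,\ \ell_Q/2<t<\ell_Q\}.
$$
The part of $\dd T(Q)$ where $t=0$ is the {\it bottom} of the box $T(Q)$. By $Q_0$ we always denote a
small square centred at the origin, and by $\cQ$ the family of its dyadic subsquares, $Q_0$
included. The sets $W(Q)$, $Q\in\cQ$, tile $T(Q_0)$. Let $\xi_Q$ be the mean of $\n\phi$ over $3Q$, and
$$
\be_Q=[\n\phi-\xi_Q]_{4/3,\,3Q}.
$$
For $c=(c',c_3)\in\R^3$ and for a field $u$ put
$$
\be_Q(c)=\begin{cases}\be_Q\,|c|&\text{(electric case)},\\
[\<c',\n\phi-\xi_Q\>]_{4/3,\,3Q}&\text{(magnetic case)},\end{cases}
\qquad \bar\be_Q(u)=\frac1{|W(Q)|}\int_{W(Q)}\be_Q(u(x))\,dx.
$$

\begin{defi}
Let $\rho_Q>0$, $Q\in\cQ$, and $M(R)=\sum_{Q\subset R}\be_Q^p\rho_Q$. We say that the {\it testing
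condition with the weights $\rho_Q$} holds in $Q_0$ if $M(Q_0)<\infty$ and, for some $C$,
\begin{equation}\label{05}
\sum_{Q\subset R}M(Q)^{p'}\rho_Q^{1-p'}\le C\,M(R)\qquad\forall\,R\in\cQ.
\end{equation}
Here $p'=p/(p-1)$. Sums of this kind run over $\cQ$, and the inclusions are not strict.
\end{defi}

\section{Regularity of electromagnetic fields}
\subsection{Statement of the results}
In all the statements $\O$ is a bounded Lipschitz domain, $z\in\dd\O$, and $s$ satisfies \eqref{01}.

\begin{theorem}\label{t1}
In each of the two cases the following assertions are equivalent.

{\rm a)} The point $z$ is $2$-regular.

{\rm b)} There exist $\theta<1$, $r>0$ and $C$ such that for all sufficiently small $h$
\begin{equation}\label{11}
\cK_h[u]\ge-\theta\|A(u)\|^2_{L_2(\L_h)}-C\|u\|^2_{L_2(\L_h)}\qquad\forall\,u\in X_h(r).
\end{equation}

{\rm c)} There exist $\theta<1$, $r>0$ and $C$ such that \eqref{11} holds along a sequence $h\to0$.

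{\rm d)} The point $z$ is $p$-regular for every $p\in(6/5,2]$.

\noindent
In particular, ${\cal L}={\cal L}_s$ if and only if {\rm b)} holds in both cases at every point of $\dd\O$.
\end{theorem}

If $s$ is constant, then \eqref{11} with $\theta=1$, $C=0$ is true for every $\phi$ (Lemma \ref{lid}).
If $\phi$ is convex, it is true with $\theta=C=0$. A wider explicit class is given by

\begin{cor}\label{c1}
There is $\de=\de(K,s_-,s_+)>0$ such that, if $\phi$ is $\de$-convex at the origin, then $z$ is
$p$-regular in both cases for all $p\in(6/5,2]$.
\end{cor}

\begin{rem}\label{rdiff}
For $p\le2$ the space $F_p$ admits multiplication by cut-off functions, so $p$-regularity is a local
property. It is also invariant under $(W^2_3\cap W^1_\infty)$-diffeomorphisms. Indeed, the change of
variables of \cite[\S5.2]{FP} preserves the class \eqref{01} and the spaces $F_p$, and it preserves
$W^1_p$ because the Jacobi matrix belongs to $W^1_3\cap L_\infty$. Therefore
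$F_p\subset W^1_p$, $6/5<p\le2$, in every domain which is locally $(W^2_3\cap W^1_\infty)$-diffeomorphic
to a convex one. The case $p=2$ of this assertion is the main theorem of \cite{FP}.
\end{rem}

\begin{rem}
When functions $\phi$ are added, the constants in \eqref{04} add up. Convex functions have $\de=0$. If
$\n\phi$ is a multiplier in $W^{1/2}_2$ with small norm, then one integration by parts gives \eqref{04}
with small $\de$. By the Hardy inequality $\int|\xi|^2|x'|^{-1}dx'\le C\|\xi\|^2_{W_2^{1/2}}$, Corollary
\ref{c1} also applies to
$$
\phi(x')=|x_1|-\sum_k\de_k\big(|x'-y_k|-|y_k|\big),\qquad\de_k>0,\quad\sum_k\de_k\ \text{small},
$$
where the points $y_k$ are distinct, dense in $\R^2$ and lie off the line $x_1=0$. This boundary has an edge and a
dense set of points with nonconvex tangent cones. No piece of it belongs to the class of \cite{FP},
since the blow-up limits of a $(W^2_3\cap W^1_\infty)$-diffeomorphism are linear.
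\end{rem}

In the electric case there is a criterion in which no fields occur. Let $g$ be the Green function of the
Dirichlet problem for $-\div(s\n\cdot)$ in $\O$, with a fixed pole. Let $g_Q$ be its value at the point
$x_Q\in W(Q)$ which lies over the centre of $Q$ at the height $t=3\ell_Q/4$.

\begin{theorem}\label{t2}
Let $6/5<p<3$. The point $z$ is $p$-regular in the electric case if and only if the testing condition with
the weights $\rho_Q=g_Q^p\,\ell_Q^{3-2p}$ holds in all sufficiently small squares $Q_0$.
\end{theorem}

\begin{rem}
The proof of necessity uses only gradient fields. Hence the same condition characterizes the
$W^2_p$-regularity near $z$ of the Dirichlet problem for $\div(s\n\ph)=f\in L_p$. As an illustration, take
$s=I$ and a dihedral angle of opening $\vartheta\ne\pi$. Only the squares next to the edge contribute,
$g_Q\asymp\ell_Q^{\pi/\vartheta}$ for them, and we recover the classical condition $2-2/p<\pi/\vartheta$.
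\end{rem}

\begin{theorem}\label{t3}
Let $6/5<p<3$, and suppose in addition that $\n\phi$ and $s$ are H\"older continuous near $z$. Then, in
each of the two cases, $z$ is $p$-regular if and only if the testing condition with the weights
$\rho_Q=\ell_Q^{3-p}$ holds in all sufficiently small squares $Q_0$.
\end{theorem}

Under these assumptions the two inclusions \eqref{02} are thus equivalent to each other, and they do not
depend on the coefficients. Theorems \ref{t2} and \ref{t3} rest on a criterion for a single field.

\begin{theorem}\label{t4}
Let $6/5<p<3$, and let $Q_0$ be sufficiently small. For $u\in F_p(\O)$, in either case, put
$$
\Sigma(u)=\sum_{Q\in\cQ}\ell_Q^{3-p}\,\bar\be_Q(u)^p.
$$
If $\Sigma(u)<\infty$, then $u\in W^1_p(T(Q_0))$. Conversely, $\Sigma(u)\le C\|\n u\|^p_{L_p(T(3Q_0))}$.
\end{theorem}

\subsection{Comments}
The sufficient conditions for \eqref{02} known to us are of two types. Conditions of the first type are
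one-sided. For $s=I$, M.~Mitrea \cite{Mi} treated domains with the external ball condition, and
M.~Mitrea, M.~Taylor and A.~Vasy \cite{MTV} treated almost convex domains; see also the recent paper
\cite{PW} on unbounded convex domains. N.~Filonov and A.~Prokhorov \cite{FP} reached the coefficients
\eqref{01} and the domains of Remark \ref{rdiff}. They also noted that $W^1_3$ may be replaced there by a class of
multipliers; we do not pursue this refinement. In convex domains, $W^2_p$-estimates with $1<p\le2$ for the
scalar Laplacian are contained in \cite{Fr,AJ}, and estimates of fractional order for fields in \cite{X}.

Conditions of the second type require smallness. By the decomposition of M.~Birman and M.~Solomyak
\cite{BS}, the electric case reduces to the scalar Dirichlet problem. For that problem it is enough that
$\n\phi$ be a multiplier of small norm (V.~Maz'ya and T.~Shaposhnikova \cite[Ch.~14]{MS}), or that the
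curvature satisfy an isocapacitary inequality with a small constant \cite{Ma,CM}. P.~Lamberti and
M.~Zaccaron \cite{LZ} derived uniform Gaffney inequalities from the multiplier condition. Counterexamples
show that smallness cannot simply be omitted \cite{Ma,MS}, while convex polyhedra show that it is not necessary. For
magnetic fields, the results of N.~Filonov \cite{F} give regularity for boundaries of class
$C^{3/2+\epsilon}$ and a counterexample of class $C^{3/2}$. Theorem \ref{t3} determines the exact borderline.

Necessary conditions on the boundary in the scalar problem with $p>3$ are discussed in \cite[Ch.~14]{MS}. We
know of no earlier criterion valid for all Lipschitz domains, even for $p=2$ and $s=I$. One question
is left open here: for magnetic fields in a general Lipschitz domain we have the criteria of Theorems \ref{t1} and
\ref{t4}, but no counterpart of Theorem \ref{t2}.

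Several tools are borrowed. The integration by parts in \S\ref{sparts}, and the passage from uniform
estimates in smooth domains to regularity, follow \cite{Mi,FP}. What is new in Theorem \ref{t1} is
the converse passage and assertion d). Lemma \ref{ldecay} uses the compactness scheme that is standard
in regularity theory, and the numbers $\be_Q$ are a variant of those of Dorronsoro and Jones. The form of condition
\eqref{05} comes from the Hardy inequality on trees of N.~Arcozzi, R.~Rochberg and E.~Sawyer \cite{ARS}.

\subsection{Plan of the paper}
In \S\ref{saux} we expand a field into solutions of the homogeneous problem, one for each dyadic square.
In \S\ref{sapr} we study the smooth domains $\L_h$; the key point is Lemma \ref{llayer}, which allows us to
compare fields in $\L$ and in $\L_h$ with an error $O(h)$. Theorem \ref{t1} and Corollary \ref{c1} are proved
in \S\ref{s1}, Theorem \ref{t4} in \S\ref{s4}, and Theorems \ref{t2} and \ref{t3} in \S\ref{s23}.

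\section{Auxiliary statements}\label{saux}
\subsection{Notation and minor terms}
We write $X\ls Y$ if $X\le CY$ with $C$ independent of $h$, of the fields, and of the squares, $Q_0$
included. Using local reflections and a partition of unity, we extend $s$ to $\R^3$ with the same bounds
$s_\pm$ and with $\n s\in L_3(\R^3)$. The function $|\n s|$ is the sum of a bounded function and a function
that is small in $L_3$. So the Sobolev inequality gives, for every $\epsilon>0$ and uniformly in $h$,
\begin{equation}\label{21}
\big\||\n s|\,u\big\|_{L_2(\L_h)}\le\epsilon\|\n u\|_{L_2(\L_h)}+C(\epsilon)\|u\|_{L_2(\L_h)}.
\end{equation}

For $\xi\in\R^2$ and $c\in\R^3$ put
$$
\begin{array}{lll}
b(\xi)c=c'+c_3\xi,&\quad\widehat a=(a,0)\ \text{ for }a\in\R^2&\quad\text{(electric case)},\\[2pt]
b(\xi)c=c_3-\<c',\xi\>,&\quad\widehat a=(0,0,a)\ \text{ for }a\in\R&\quad\text{(magnetic case)}.
\end{array}
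$$
Then $b(\xi)=b_0+\xi_1b_1+\xi_2b_2$ with constant matrices $b_j$, and $b(\xi)\widehat a=a$ for all $\xi$.
For a Sobolev field the boundary condition on $\dd\L$ reads $b(\n\phi)u=0$.

On $W(Q)$ the number $[f]^q_{q,T(3Q)}$ is dominated by the maximal function of $|f|^q\mathbf 1_{T(3Q_0)}$.
Since the sets $W(Q)$ are disjoint,
\begin{equation}\label{22}
\sum_{Q\in\cQ}\ell_Q^3\,[f]^{q_1}_{q,T(3Q)}\ls\|f\|^{q_1}_{L_{q_1}(T(3Q_0))},\qquad1\le q<q_1<\infty.
\end{equation}
By $\chi_Q$ we denote a Lipschitz function in $\O$ which equals $1$ on $T(Q)$, vanishes outside $T(2Q)$, and
satisfies $0\le\chi_Q\le1$, $|\n\chi_Q|\ls\ell_Q^{-1}$.

We use the Poincar\'e lemma in the following form \cite{CMc}. Let $y\in L_2$ and $\rot y\in L_q$,
$6/5\le q<\infty$, in a ball or a parallelepiped. Then
\begin{equation}\label{23}
y=a+\n\psi,\qquad\psi\in W^1_2,\qquad\|a\|_{L_2}+\|a\|_{W^1_q}\le C\|\rot y\|_{L_q}.
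\end{equation}
Fields can be pulled back as $1$-forms. So the decomposition and the bound for $\|a\|_{L_2}$ remain valid in
bi-Lipschitz images of these sets.

\subsection{Interior estimate}
\begin{lemma}\label{lint}
Let $6/5<p<3$. If $r$ is small enough, $u\in L_2(B_{2r}(x))$ and $Du\in L_p(B_{2r}(x))$, then
$$
\|\n u\|_{L_p(B_r(x))}\ls\|Du\|_{L_p(B_{2r}(x))}+r^{3/p-1}[u]_{2,B_{2r}(x)}.
$$
\end{lemma}

\begin{proof}
Rescale the larger ball to $B_2$. The rescaled matrices $s$ have a common VMO modulus, and
$\|\n s\|_{L_3(B_2)}$ is small. By \cite{CFL}, the operator $s_{jk}\dd_j\dd_k$ is an isomorphism of
$W^2_q\cap\mathring W^1_q(B_2)$ onto $L_q(B_2)$, $1<q<\infty$, with bounds depending on $q$, $s_\pm$ and the
VMO modulus. For $q=p$ and $q=2$ the term $(\dd_js_{jk})\dd_k$ is a small perturbation. So the same is true of
$L=\div(s\n\cdot)$.

Apply \eqref{23} with $q=p$ to $y=u$ in the electric case, and to $y=s^{-1}u$ in the magnetic case. Choose
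$\psi$ with mean zero. Then $L\psi=\div(sy)-\div(sa)\in L_p$. For a cut-off function $\ze$,
$$
L(\ze\psi)=\ze L\psi+2\<s\n\ze,\n\psi\>+\psi L\ze\in L_q,\qquad q=\min(p,2).
$$
By uniqueness in $\mathring W^1_2$ we get $\ze\psi\in W^2_q$, together with the estimate. If $p>2$, this gives
$\n\psi\in L_{6,\rm loc}$ and $\psi\in L_{\infty,\rm loc}$, and we repeat the argument with $q=p$.
\end{proof}

The sets $W^*(Q)=\{x'\in2Q,\ \ell_Q/4<t<2\ell_Q\}$, $Q\in\cQ$, have bounded overlap. Covering $W(Q)$ by
balls, we obtain
\begin{equation}\label{24}
\|\n u\|_{L_p(W(Q))}\ls\|Du\|_{L_p(W^*(Q))}+\ell_Q^{3/p-1}[u]_{2,T(3Q)}.
\end{equation}
No boundary condition is needed here.

\subsection{Free fields}
\begin{defi}
A field $w$ is {\it free} in a box $T(S)$ if there is a solution $\eta\in W^1_2(T(S))$ of
$\div(s\n\eta)=0$ with the following property. In the electric case $w=\n\eta$, and $\eta$ vanishes on the
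bottom. In the magnetic case $w=s\n\eta$, and $\eta$ satisfies the weak Neumann condition on the bottom.
\end{defi}

A free field satisfies $Dw=0$ and the boundary condition on the bottom.

\begin{lemma}\label{lfree}
Let $T=T(S)$, $u\in L_2(T)$, $Du\in L_{6/5}(T)$, and let $u$ satisfy the boundary condition on the bottom.
For each $c\in\R^3$ there is a free field $w$ in $T$ such that
$$
\|u-c-w\|_{L_2(T)}\le C(K,s_\pm)\left(\|D(u-c)\|_{L_{6/5}(T)}+\|b(\n\phi)c\|_{L_{4/3}(S)}\right).
$$
\end{lemma}

\begin{proof}
The inequality is invariant under dilations, so let $\ell_S=1$. Denote the sum in brackets by $N$.

{\it Electric case.} Extend $u$ by zero to $\{x'\in S,\ |t|<1\}$ and write $u=a+\n\psi$ there, as in
\eqref{23}. For $t<0$ we have $\n\psi=-a$. Subtract from $\psi$ the even reflection in $t$ of
$\psi|_{t<0}$. This gives $u=a_0+\n\psi_0$ in $T$, where $\|a_0\|_{L_2}\ls N$ and $\psi_0=0$ on the bottom.

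The restriction of $\<c,x\>$ to the bottom, as a function of $x'$, has the gradient $b(\n\phi)c$. Since
$W^1_{4/3}(S)\subset W^{1/2}_2(S)$, it has an extension $\lambda\in W^1_2(T)$ with
$\|\n\lambda\|_{L_2}\ls N$. Thus
$$
u-c=a_1+\n\psi_1,\qquad a_1=a_0-\n\lambda,\qquad\psi_1=\psi_0+\lambda-\<c,x\>,
$$
and $\psi_1=0$ on the bottom. Let $\psi_2\in\mathring W^1_2(T)$ solve
$\div(s\n\psi_2)=\div(s(u-c))-\div(sa_1)$. Then $\|\n\psi_2\|_{L_2}\ls N$, and we take
$w=\n(\psi_1-\psi_2)$.

{\it Magnetic case.} By \eqref{23}, $s^{-1}(u-c)=a+\n\psi_1$ with $\|a\|_{L_2}\ls N$. Let $V$ be the space of
functions from $W^1_2(T)$ which vanish on $\dd T$ outside the bottom. For $\ze\in V$,
$$
\int_T\<s\n\psi_1,\n\ze\>\,dx=-\int_T\big(\ze\div u+\<sa,\n\ze\>\big)\,dx+\int_S\ze\,b(\n\phi)c\,dx'.
$$
We have $V\subset L_6(T)$, and the traces lie in $L_4(S)$. So this functional has norm $\ls N$. Let
$\psi_2\in V$ represent it in the scalar product $\int_T\<s\n\cdot,\n\cdot\>$. Then
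$\|\n\psi_2\|_{L_2}\ls N$, and we take $w=s\n(\psi_1-\psi_2)$.
\end{proof}

\begin{lemma}\label{lexp}
Let $u\in F_p(\O)$. There are fields $U_Q$ and free fields $w_Q$ in $T(3Q)$, $Q\in\cQ$, such that
\begin{equation}\label{25}
u=U_Q+\sum_{R\supset Q}w_R\quad\text{in }T(3Q),
\end{equation}
and the numbers $\al_Q=\ell_Q^{-1}\big([U_Q]_{2,T(3Q)}+[w_Q]_{2,T(3Q)}\big)$ satisfy
$\sum_Q\ell_Q^3\al_Q^p<\infty$.
\end{lemma}

\begin{proof}
Let $y_Q$ be the free field of Lemma \ref{lfree} for $S=3Q$, $c=0$, and let $U_Q=u-y_Q$. Put
$w_{Q_0}=y_{Q_0}$. If $Q\ne Q_0$ has the dyadic parent $Q'$, put $w_Q=y_Q-y_{Q'}=U_{Q'}-U_Q$. Then
\eqref{25} holds, and $\al_Q\ls[Du]_{6/5,T(3Q')}$ for $Q\ne Q_0$. Now apply \eqref{22}.
\end{proof}

\section{A priori estimates}\label{sapr}
\subsection{Integration by parts}\label{sparts}
In this subsection $\|\cdot\|$ is the norm in $L_2(\L_h)$. With $A=A(u)$, put
$$
P(u)=(\tr A)^2+\tfrac12|A-A^t|^2=|A|^2+(\tr A)^2-\tr(A^2).
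$$
Let $U=\n u$. In the electric case $\tr A=\tr(sU)$ and $A-A^t=s^{1/2}(U-U^t)s^{1/2}$. In the magnetic
case $\tr A=\tr U$ and $A-A^t=s^{1/2}(s^{-1}U-U^ts^{-1})s^{1/2}$. Consequently,
\begin{equation}\label{31}
P(u)\ls|Du|^2+|\n s|^2|u|^2,\qquad|Du|^2\ls P(u)+|\n s|^2|u|^2.
\end{equation}

\begin{lemma}\label{lid}
For $u\in X_h(r)$,
$$
\int_{\L_h}P(u)\,dx=\|A(u)\|^2+\cK_h[u]+I(u),\qquad|I(u)|\ls\int_{\L_h}|\n s|\,|u|\,|\n u|\,dx.
$$
\end{lemma}

\begin{proof}
By density \cite[\S3.3]{FP} we may take $u\in C^2(\overline{\L_h})$. Let $\sigma=s$ in the electric
case and $\sigma=I$ in the magnetic case. Summing over repeated indices, we have
$$
(\tr A)^2-\tr(A^2)=\sigma_{jm}\sigma_{ki}\big(\dd_k(u_i\dd_ju_m)-\dd_j(u_i\dd_ku_m)\big).
$$
Integrate by parts. The terms with $\n\sigma$ form $I(u)$. The boundary term is
$$
\int_{\R^2}\sigma_{jm}\sigma_{ki}\,u_i\,(n_k\dd_j-n_j\dd_k)u_m\,dx',\qquad n=(\n\phi_h,-1).
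$$
The operators $n_k\dd_j-n_j\dd_k$ are tangential, and $\n n=\Phi_h$.

In the magnetic case $\<u,n\>=0$ on the boundary, so the integrand is
$-n_ju_k\dd_ku_j=\<\Phi_hu,u\>$. In the electric case $u=\lambda n$ on the boundary. The derivatives of
$\lambda$ contribute $\lambda(sn)_j(sn)_k(n_k\dd_j-n_j\dd_k)\lambda=0$. The remaining terms give
$\lambda^2\big(\<sn,n\>\tr(s\Phi_h)-\<\Phi_hsn,sn\>\big)$.
\end{proof}

\begin{lemma}\label{lgaf}
{\rm 1)} On any set of values of $h$, inequality \eqref{11} with some $\theta<1$ and $C$ is equivalent to
the uniform estimate
\begin{equation}\label{32}
\|\n u\|\ls\|Du\|+\|u\|,\qquad u\in X_h(r).
\end{equation}

{\rm 2)} For every Lipschitz $\phi$ we have $\|\n u\|\ls\|Du\|+h^{-1}\|u\|$, $u\in X_h(r)$.
\end{lemma}

\begin{proof}
Note that $|A(u)|\asymp|\n u|$. By \eqref{31} and \eqref{21}, estimate \eqref{32} holds if and only if
$\int P(u)\,dx\ge c\|A(u)\|^2-C\|u\|^2$ with some $c>0$ and $C$. Also
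$|I(u)|\le\epsilon\|A(u)\|^2+C(\epsilon)\|u\|^2$ for every $\epsilon>0$. So 1) follows from Lemma
\ref{lid}. To get 2), use $|\Phi_h|\ls h^{-1}$, which gives
$|\cK_h[u]|\ls h^{-1}\int|u|^2dx'\le2h^{-1}\|u\|\,\|\dd_3u\|$.
\end{proof}

\subsection{Estimates in the boundary layer}
Consider the operator $\cB=b_1\dd_1+b_2\dd_2$ on functions $J:\R^2\to\R^3$. In the electric case
$\cB J=\n J_3$, and in the magnetic case $\cB J=-\div J'$.

\begin{lemma}\label{llayer}
Let $v\in W^1_2(\L)$ satisfy the boundary condition, and let $N=\|v\|_{W^1_2(\L)}$.

{\rm 1)} There is $v_h\in W^1_2(\L_h)$, satisfying the boundary condition on $\dd\L_h$, such that
$$
\|v_h\|_{W^1_2(\L_h)}\ls N,\qquad\|v_h-v\|_{L_2(\L_h)}\ls hN.
$$

{\rm 2)} Fix $\chi\in C_0^\infty(\R^2)$, $0\le\chi\le1$, and put
$$
\tilde\phi_h=\phi+\chi(\phi_h-\phi),\qquad J(x')=\int_{\phi(x')}^{\tilde\phi_h(x')}v(x',x_3)\,dx_3.
$$
Then $\|J\|_{L_2(\R^2)}+\|\cB J\|_{W^{-1/2}_2(\R^2)}\ls hN$.
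\end{lemma}

\begin{proof}
Here $\|\cdot\|$ is the norm in $L_2(\R^2)$. The trace $v^0(x')=v(x',\phi(x'))$ satisfies
$\|v^0\|_{W^{1/2}_2}\ls N$. Hence, for $|y|\le h$,
\begin{equation}\label{33}
\|v^0(\cdot-y)-v^0\|+\|\oo_h*v^0-v^0\|+h\|\n(\oo_h*v^0)\|\ls h^{1/2}N.
\end{equation}
Integration of $\dd_3v$ gives
\begin{equation}\label{34}
\Big\|\sup_{0<t<(2K+2)h}|v(\cdot,\phi+t)-v^0|\Big\|\ls h^{1/2}N.
\end{equation}
Since $b(\n\phi(\cdot-y))v^0(\cdot-y)=0$, it follows from \eqref{33} that
\begin{equation}\label{35}
\|b(\n\phi(\cdot-y))v^0\|\ls h^{1/2}N,\qquad|y|\le h.
\end{equation}

1) Let $\Pi=\{0<x_3-\phi_h<h\}$. By \eqref{34} and \eqref{35},
$\|b(\n\phi(x'-y))v\|_{L_2(\Pi)}\ls hN$ for $|y|\le h$. Integrate in $y$ against $\oo_h$ and against
$\n\oo_h$, and use $b(\n\phi_h)=\oo_h*b(\n\phi)$. For $f=b(\n\phi_h)v$ this yields
$$
\|f\|_{L_2(\Pi)}\ls hN,\qquad\|\n f\|_{L_2(\Pi)}\ls N.
$$
The field $v_h=v-\big(1-(x_3-\phi_h)/h\big)_+\widehat f$ has the required properties.

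2) The bound for $\|J\|$ follows from \eqref{34}. Put $V=\chi\,(\oo_h*v^0)$. By \eqref{33} and \eqref{35},
\begin{equation}\label{36}
\|V\|_{W^{1/2}_2}\ls N,\qquad h\|\n V\|+\|b(\n\phi(\cdot-y))V\|\ls h^{1/2}N\quad(|y|\le h).
\end{equation}
With $\Psi=\oo_h*\phi-\phi$ we have
$$
J=J_0+(K+1)hV+\Psi V,\qquad
J_0=\int_0^{\chi(\phi_h-\phi)}\big(v(\cdot,\phi+t)-\oo_h*v^0\big)\,dt.
$$
The upper limit is $O(h)$ and has a uniformly bounded gradient. So \eqref{33} and \eqref{34} give
$\|J_0\|\ls h^{3/2}N$ and $\|\n J_0\|\ls h^{1/2}N$, whence $\|J_0\|_{W^{1/2}_2}\ls hN$. The second term obeys the
same bound by \eqref{36}. It remains to estimate $\cB(\Psi V)$.

Write $\Psi=\dd_1\Psi_1+\dd_2\Psi_2$, where
$$
\Psi_j(x')=-\int_{\R^2}\int_0^1\oo_h(y)\,y_j\,\phi(x'-\tau y)\,d\tau\,dy.
$$
Each of the functions $\Psi$, $\Psi_1/h$, $\Psi_2/h$ has the form $f=\kappa*\phi$, where $\kappa$ is a
measure in the disc $|y|\le h$ with total variation at most $2$ and with total mass zero. Here we used that
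$\oo$ is even. For such $f$ we have $|f|\le2Kh$ and
$$
\cB(fV)=\int b(\n\phi(\cdot-y))V\,d\kappa(y)+f\,\cB V.
$$
So $\|\cB(fV)\|\ls h^{1/2}N$ by \eqref{36}. In particular, $\|\cB(\Psi V)\|\ls h^{1/2}N$. On the other hand,
$$
\cB(\Psi V)=\sum_{j=1}^2\big(\dd_j\cB(\Psi_jV)-\cB(\Psi_j\dd_jV)\big),\qquad
\|\cB(\Psi_jV)\|+\|\Psi_j\dd_jV\|\ls h^{3/2}N.
$$
Therefore $\|\cB(\Psi V)\|_{W^{-1}_2}\ls h^{3/2}N$. Interpolation between the two bounds gives
$\|\cB(\Psi V)\|_{W^{-1/2}_2}\ls hN$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s1}
The implications b) $\Rightarrow$ c) and d) $\Rightarrow$ a) are obvious. Take a small $r>0$ and a function
$\chi$ as in Lemma \ref{llayer}, equal to $1$ for $|x'|\le2r$ and supported in $|x'|<3r$. Put
$$
L_h=\{\phi(x')<x_3\le\tilde\phi_h(x')\},\qquad\O_h=\O\setminus L_h.
$$
For small $h$ the Lipschitz domains $\O_h$ are uniformly bi-Lipschitz equivalent to $\O$, and they coincide
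with $\L_h$ in $B_{2r}$. So the Poincar\'e and trace inequalities in $\O_h$ are uniform. Pull-back by the
reflection $x_3\mapsto2\tilde\phi_h(x')-x_3$ extends from $\O_h$ to $\O$ both the functions of class $W^1_2$
and the fields $y\in L_2$ with $\rot y\in L_2$. The norms of these extensions are bounded uniformly in $h$.

\subsection{Sufficiency: c) implies a)}
Let $(d,d^*,\sigma)=(\rot,\rot,s^{-1})$ in the electric case and $(d,d^*,\sigma)=(\n,-\div,s)$ in the magnetic
case. Put $Y(G)=\{y\in L_2(G):dy\in L_2(G)\}$. In a Lipschitz domain $G$ the boundary condition means that
$(u,dy)_G=(d^*u,y)_G$ for all $y\in Y(G)$.

Given $u\in F_2(\O)$, define $\eta_h\in Y(\O_h)$ by
$$
(\sigma d\eta_h,dy)_{\O_h}+(\eta_h,y)_{\O_h}=(u,dy)_{\O_h}-(d^*u,y)_{\O_h}\qquad\forall\,y\in Y(\O_h).
$$
After $y$ is extended to $\O$, the right-hand side becomes $(d^*u,y)_{L_h}-(u,dy)_{L_h}$. Since
$|L_h|\to0$, we get $\|\eta_h\|_{Y(\O_h)}\to0$. The field $u_h=u-\sigma d\eta_h$ satisfies the boundary
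condition on $\dd\O_h$, and $d^*u_h=d^*u+\eta_h$. The other component of $Du_h$ is the same as that of
$Du$. Hence the norms $\|u_h\|_{F_2(\O_h)}$ are bounded.

Let $\ze\in C_0^\infty(B_r)$. The boundary of $\O_h$ is smooth in $B_{2r}$, and \eqref{02} holds in smooth
domains under assumption \eqref{01}; see \cite[\S1.3]{FP}. So $\ze u_h\in X_h(r)$. By c) and Lemma
\ref{lgaf}, the norms $\|\n(\ze u_h)\|_{L_2(\O_h)}$ are bounded along a sequence $h\to0$. Since
$\|u_h-u\|_{L_2(\O_h)}\to0$, we conclude that $\ze u\in W^1_2(\O)$. \qed

\subsection{Necessity: a) implies b)}
Let $\cU$ be the neighbourhood from \eqref{03}; we may assume that $\O\cap\cU=\L\cap\cU$. Take $r$ and $h$ so
small that $B_{2r}$ and $L_h$ lie in a fixed compact subset of $\cU$. Let $u\in X_h(r)$ and
$N=\|u\|_{F_2(\O_h)}$. By Lemma \ref{lgaf} we have to show that $\|\n u\|_{L_2}\ls N$.

{\it Step 1. A companion field in $\O$.} In the electric case extend $u$ by zero and put $v=u+\n\eta$. Here
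$\eta\in\mathring W^1_2(\O)$ is chosen so that $\div(sv)$ is the zero extension of $\div(su)|_{\O_h}$.

In the magnetic case let $\tilde H$ be the extension of $s^{-1}u$ by reflection, and put
$v=s(\tilde H+\n\eta)$. Here $\eta\in W^1_2(\O)$ is chosen so that
\begin{equation}\label{41}
\int_\O\<v,\n\ze\>\,dx=\int_{\O_h}\<u,\n\ze\>\,dx\qquad\forall\,\ze\in W^1_2(\O).
\end{equation}
Then $v_\nu=0$ on $\dd\O$, and $\div v$ is the zero extension of $\div u$.

In both cases $v\in F_2(\O)$ and $\|v\|_{F_2(\O)}\ls N$. By \eqref{03}, $\|v\|_{W^1_2(\O\cap\cU)}\ls N$. Multiply
$v$ by a fixed function from $C_0^\infty(\cU)$ equal to $1$ on $B_{2r}\cup L_h$, and apply Lemma \ref{llayer}
to the product. This defines $v_h$ and $J$.

{\it Step 2. We claim that}
\begin{equation}\label{42}
\|u-v\|_{L_2(\O_h)}\ls\|\n\eta\|_{L_2(\O_h)}\ls hN.
\end{equation}
The first inequality is clear. In the electric case $\div(s\n\eta)=0$ in $\O_h$, and $\n\eta=v$ in $L_h$. So the
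trace of $\eta$ equals $J_3$ on the modified part of $\dd\O_h$ and vanishes on the rest. By Lemma
\ref{llayer}, $\|J_3\|_{W^{1/2}_2}\ls hN$. Now \eqref{42} follows from the Dirichlet principle.

In the magnetic case take $\ze\in C^\infty(\R^3)$ and put $\ze_0(x')=\ze(x',\tilde\phi_h(x'))$. The function
$(\ze-\ze_0)\mathbf 1_{L_h}$ belongs to $W^1_2(\O)$. Using \eqref{41} for $\ze$ and then for this function, we get
$$
\int_{\O_h}\<s\n\eta,\n\ze\>\,dx=-\int_{L_h}\<v,\n\ze\>\,dx=-\int_{\R^2}\<J',\n\ze_0\>\,dx'
=-\int_{\R^2}\ze_0\,\cB J\,dx'.
$$
By Lemma \ref{llayer} and the trace theorem, the modulus of the last integral is
$\ls hN\|\ze\|_{W^1_2(\O_h)}$. By density we may take for $\ze$ the function $\eta$ minus its mean over $\O_h$.
The Poincar\'e inequality then gives \eqref{42}.

{\it Step 3.} Let $\ze\in C_0^\infty(B_{2r})$, $\ze=1$ on $B_r$. The field $Z=u-\ze v_h=\ze(u-v_h)$ belongs to
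$X_h(2r)$. By Lemma \ref{llayer} and \eqref{42}, $\|Z\|_{L_2}\ls hN$ and $\|DZ\|_{L_2}\ls N$. Part 2) of
Lemma \ref{lgaf} yields $\|\n Z\|_{L_2}\ls N$. Hence $\|\n u\|_{L_2}\ls N$. \qed

\subsection{Smaller exponents: a) implies d)}
Let $6/5<p<2$, $u\in F_p(\O)$ and $T(3Q_0)\subset\cU$. We use the expansion \eqref{25}. The field $\chi_Rw_R$
belongs to $F_2(\O)$, and its norm is $\ls\ell_R^{3/2}\al_R$. So
$\|\n w_R\|_{L_2(T(R))}\ls\ell_R^{3/2}\al_R$ by \eqref{03}.

Let $T_k(R)$ be the union of the sets $W(Q)$ with $Q\subset R$, $\ell_Q=2^{-k}\ell_R$. Its volume is
$2^{-k-1}\ell_R^3$. By H\"older's inequality,
$$
\|\n w_R\|_{L_p(T_k(R))}\ls2^{-k(1/p-1/2)}\ell_R^{3/p}\al_R.
$$
Since $DU_Q=Du$, estimate \eqref{24} gives
$\|\n U_Q\|_{L_p(W(Q))}\ls\|Du\|_{L_p(W^*(Q))}+\ell_Q^{3/p}\al_Q$. In $T(Q_0)$ we have
$$
\n u=\sum_Q\mathbf 1_{W(Q)}\n U_Q+\sum_{k\ge0}\sum_R\mathbf 1_{T_k(R)}\n w_R,
$$
and for fixed $k$ the sets $T_k(R)$ are disjoint. Therefore
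$$
\|\n u\|_{L_p(T(Q_0))}\ls\|Du\|_{L_p}+\sum_{k\ge0}2^{-k(1/p-1/2)}
\Big(\sum_R\ell_R^3\al_R^p\Big)^{1/p}<\infty.
$$
This completes the proof of Theorem \ref{t1}. \qed

\subsection{Proof of Corollary \ref{c1}}
Average \eqref{04} over translations with the weight $\oo_h$. We find that, for small $h$, it holds for
$\phi_h$ in a smaller fixed disc. By continuity it extends to all $\xi\in W^{1/2}_2$ with compact support in that disc.

In the magnetic case $\cK_h[u]=\int\<\Phi_h\xi,\xi\>dx'$ with $\xi=u$. In the electric case
$$
\cK_h[u]=\sum_{l=1}^3\int\<\Phi_h\xi^l,\xi^l\>\,dx',\qquad\xi^l=s^{1/2}(\mathbf e_l\times s^{1/2}u),
$$
because $\sum_l(\mathbf e_l\times y)(\mathbf e_l\times y)^t=|y|^2I-yy^t$ for the standard basis $\mathbf e_l$.
By the trace theorem and \eqref{21}, the sum of the squared $W^{1/2}_2$-norms of the traces of these fields is at most
$C_1\|A(u)\|_{L_2}^2+C\|u\|_{L_2}^2$, where $C_1=C_1(K,s_\pm)$. So \eqref{11} holds with $\theta=C_1\de$, and we
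take $\de=1/(2C_1)$. \qed

\section{Proof of Theorem \ref{t4}}\label{s4}
\subsection{The excess}
For $u\in F_p(\O)$ let $c_Q$ be the mean of $u$ over $W(Q)$, and put
$$
e(Q)=[u-c_Q]_{2,T(3Q)}+[b(\n\phi)c_Q]_{4/3,\,3Q}.
$$
In both cases
\begin{equation}\label{51}
[b(\n\phi)c-b(\xi_Q)c]_{4/3,\,3Q}\le\be_Q(c)\ls[b(\n\phi)c]_{4/3,\,3Q}.
\end{equation}
The left inequality follows from the definition. The mean of $b(\n\phi)c$ is $b(\xi_Q)c$, and this gives
the right inequality in the magnetic case. In the electric case it gives the bound for $\be_Q|c_3|$, and it remains to use
$|c'|\le|b(\n\phi)c|+K|c_3|$ and $\be_Q\le2K$. By \eqref{51},
\begin{equation}\label{52}
\be_Q(c_Q)+\bar\be_Q(u)\ls e(Q).
\end{equation}

Suppose that $\n u\in L_p(T(3Q_0))$. On the bottom $b(\n\phi)c_Q=b(\n\phi)(c_Q-u)$. Functions of class
$W^1_{6/5}$ belong to $L_2$ and have traces in $L_{4/3}$. Hence
$e(Q)\ls\ell_Q[\n u]_{6/5,T(3Q)}$, and by \eqref{22}
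\begin{equation}\label{53}
\sum_Q\ell_Q^{3-p}e(Q)^p\ls\|\n u\|^p_{L_p(T(3Q_0))}.
\end{equation}
Together with \eqref{52}, this proves the second assertion of Theorem \ref{t4}.

\subsection{Decay of the excess}
\begin{lemma}\label{ldecay}
There is $C_0=C_0(K,s_\pm)$ with the following property. For every integer $k\ge1$ there are
$C_k,\lambda_k>0$ such that
$$
e(Q)\le C_02^{-k}e(R)+C_kf(R),\qquad f(R):=\bar\be_R(u)+\ell_R[D(u-c_R)]_{6/5,T(3R)},
$$
whenever $u\in F_p(\O)$, $R$ is a square near the origin with $\ell_R\le\lambda_k$, and $Q$ is a dyadic
subsquare of $R$ with $\ell_Q=2^{-k}\ell_R$.
\end{lemma}

\begin{proof}
The constant $C_0$ will be chosen at the end. Suppose that for some $k$ the assertion fails with $C_k=j$,
$\lambda_k=1/j$ for every $j$. Translate and dilate the $j$-th counterexample so that $R$ becomes the unit
square and the graph passes through its centre. We obtain functions $\phi^j$, $s^j$, $u^j$, boxes
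$T^j(\cdot)$, and quantities $e^j$, $f^j$. Clearly $e^j(Q)\le C(k)e^j(R)$. So we may normalize $e^j(R)=1$, and then
\begin{equation}\label{54}
e^j(Q)>C_02^{-k},\qquad f^j(R)\to0,\qquad\|\n s^j\|_{L_3(T^j(3R))}\to0.
\end{equation}

{\it Step 1. Passage to the limit.} Taking subsequences, we may assume that $Q$ is fixed, that
$\phi^j\to\phi^\infty$ uniformly on $3R$, and that $s^j$ tends in measure to a constant matrix $s^\infty$.
We may also assume that the seminorms $\be^j_R(\cdot)$ on $\R^3$ converge to a seminorm. Let $\cN$ be its kernel,
and let $\xi$ be the mean of $\n\phi^\infty$ over $3R$. By \eqref{51},
\begin{equation}\label{55}
b(\n\phi^j)c\to b(\xi)c\ \text{ in }L_{4/3}(3R),\qquad b(\n\phi^\infty)c=b(\xi)c\ \text{ a.e.},
\qquad c\in\cN.
\end{equation}

Let $c^j$ be the mean of $u^j$ over $W^j(R)$. By Jensen's inequality $\be^j_R(c^j)\le f^j(R)\to0$. By
\eqref{51}, along a subsequence $b(\n\phi^j)c^j$ tends in $L_{4/3}(3R)$ to a constant $a$, $|a|\le1$. Put
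$v^j=u^j-c^j+\widehat a$. Lemma \ref{lfree} with $c=c^j-\widehat a$ and \eqref{54} give free fields $w^j$ such
that $\|v^j-w^j\|_{L_2(T^j(3R))}\to0$.

By Lemma \ref{lint}, a subsequence of $w^j$ converges in $L_{2,\rm loc}(T^\infty(3R))$ to a field $v$, and
$[v]_{2,T^\infty(3R)}\le2$. Flatten the bottom and reflect the potentials of $w^j$, oddly in the electric case
and evenly in the magnetic case. They become solutions of uniformly elliptic equations in divergence form.
By Meyers' interior estimate \cite{Me}, the fields $w^j$ are bounded in $L_q(T^j(2R))$ for some $q>2$. Therefore
\begin{equation}\label{56}
\mathbf 1_{T^j(2R)}v^j\to\mathbf 1_{T^\infty(2R)}v\quad\text{in }L_2(\R^3).
\end{equation}
The field $v$ is free for $\phi^\infty$, $s^\infty$. In the electric case this is seen by extending the
potentials by zero below the graphs. In the magnetic case one passes to the weak limit in the integral
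identity. In particular, $v$ is real analytic. The mean of $\be_R^j(v^j-\widehat a)$ over $W^j(R)$ is at most
$2f^j(R)$. So $v-\widehat a\in\cN$ in $W^\infty(R)$, and by analyticity in the whole of $T^\infty(3R)$.

{\it Step 2. Either $v$ is constant, or $\phi^\infty$ is affine on $3R$.} If $\cN=\R^3$, then $\phi^\infty$
is affine by \eqref{55}. In the electric case the only other possibility is $\cN=\{0\}$, and then
$v=\widehat a$.

In the magnetic case $\mathbf e_3\in\cN$, so $v=s^\infty\n\eta$ takes values in $\cN$. If $v$ takes values in a
one-dimensional subspace, then $\eta$ is locally a function of one linear variable, and the equation
forces $v$ to be constant. So we may assume that $\dim\cN=2$. Let $\kappa\ne0$ be orthogonal to $\cN$, and let
$\gamma=s^\infty\kappa$. Then $\gamma\notin\cN$ and $\<\n\eta,\gamma\>=0$. Thus $v$ is locally constant in the
direction $\gamma$. If $b(\n\phi^\infty)\gamma=0$ a.e., then by \eqref{55} the functional $b(\n\phi^\infty)$
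does not depend on the point, and $\phi^\infty$ is affine.

Otherwise there is a point $y$ of the bottom at which the tangent plane exists and is transversal to
$\gamma$. Changing the sign of $\gamma$ if necessary, we find $\tau_0>0$ such that, for $0<\tau\le\tau_0$, the point
$y+\tau\gamma$ lies in the box and the point $y-\tau\gamma$ lies below the graph. The function
$v(x+\tau_0\gamma)$ is analytic near $y$, and it agrees with $v(x)$ near $y+\tau\gamma$ for small $\tau>0$. So it continues $v$
analytically across the bottom near $y$. The boundary condition now holds there a.e.\ in the classical
sense. By \eqref{55}, it says that $b(\xi)v=0$ on the bottom near $y$. Every line parallel to $\gamma$ and close
to $y$ meets this part of the bottom. Hence $b(\xi)v$ vanishes on an open set, and so everywhere. Since
$b(\xi)\mathbf e_3=1$, the subspace $\cN\cap\ker b(\xi)$ is one-dimensional. Thus $v$ is constant.

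{\it Step 3. Contradiction.} If the bottom is flat, the boundary estimates for equations with constant
coefficients apply. So in both alternatives $v$ is Lipschitz in $T^\infty(2R)\supset T^\infty(3Q)$, with a
constant depending only on $K$, $s_\pm$. Let $c^*$ be the value of $v$ at the point of the bottom over the
centre of $Q$. Then
$$
|v-c^*|\le C2^{-k}\ \text{ in }T^\infty(3Q),\qquad c^*-\widehat a\in\cN,\qquad b(\xi)c^*=0.
$$
The last equality is the boundary condition, averaged over $3R$ if $v$ is constant. Since $b(\cdot)\widehat a=a$,
it follows from \eqref{55} that $b(\n\phi^j)c^*\to0$ in $L_{4/3}(3R)$.

The mean of $u^j$ over $W^j(Q)$ can be written as $(c^j-\widehat a)+c^*+\varrho^j$, where
$\limsup|\varrho^j|\le C2^{-k}$ by \eqref{56}. The images of the first two terms under $b(\n\phi^j)$ tend
to zero in $L_{4/3}$. Using \eqref{56} once more, we obtain $\limsup e^j(Q)\le C'2^{-k}$ with
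$C'=C'(K,s_\pm)$. For $C_0=C'+1$ this contradicts \eqref{54}.
\end{proof}

\subsection{Summation over the squares}
Let $\Sigma(u)<\infty$. Put $\cQ_m=\{Q\in\cQ:\ell_Q\ge2^{-m}\ell_{Q_0}\}$, $q=3p/(3-p)$, and
$$
\cE_m=\Big(\sum_{Q\in\cQ_m}\ell_Q^{3-p}e(Q)^p\Big)^{1/p},\qquad
{\cal C}_m=\Big(\sum_{Q\in\cQ_m}\ell_Q^3|c_Q|^q\Big)^{1/q}.
$$
These sums are finite. We have $|c_Q|\ls|c_{Q_0}|+\sum_{R\supset Q}e(R)$. The sum of $\ell_Q^3$ over the
subsquares of $R$ with $\ell_Q=2^{-i}\ell_R$ is $2^{-i}\ell_R^3$. Minkowski's inequality with respect to $i$ and the
inequality $q>p$ give
\begin{equation}\label{57}
{\cal C}_m\ls|c_{Q_0}|+\sum_{i\ge0}2^{-i/q}\Big(\sum_{R\in\cQ_m}\ell_R^3e(R)^q\Big)^{1/q}
\ls|c_{Q_0}|+\cE_m.
\end{equation}
Next, $|D(u-c_R)|\ls|Du|+|\n s|\,|c_R|$. By H\"older's inequality and \eqref{22},
\begin{equation}\label{58}
\Big(\sum_{R\in\cQ_m}\ell_R^{3-p}f(R)^p\Big)^{1/p}\ls
\Sigma(u)^{1/p}+\|Du\|_{L_p}+\|\n s\|_{L_3(T(3Q_0))}\,{\cal C}_m.
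\end{equation}
The sum of $\ell_Q^{3-p}$ over the subsquares of $R$ with $\ell_Q=2^{-k}\ell_R$ is
$2^{k(p-1)}\ell_R^{3-p}$. So, for $\ell_{Q_0}\le\lambda_k$, Lemma \ref{ldecay}, \eqref{57} and \eqref{58} imply
$$
\cE_m\le\cE_{k-1}+C_02^{-k/p}\cE_m+C_k'\Big(\Sigma(u)^{1/p}+\|Du\|_{L_p}
+\|\n s\|_{L_3(T(3Q_0))}\big(|c_{Q_0}|+\cE_m\big)\Big),
$$
where $C_k'$ does not depend on $m$, $u$ and $Q_0$. Fix $k$ with $C_02^{-k/p}\le1/4$. Then require $Q_0$ to be so
small that also $C_k'\|\n s\|_{L_3(T(3Q_0))}\le1/4$. We conclude that $\cE_m$ and ${\cal C}_m$ have finite limits
$\cE_\infty$ and ${\cal C}_\infty$.

Finally, apply \eqref{24} to $u-c_Q$:
$$
\|\n u\|_{L_p(W(Q))}\ls\|Du\|_{L_p(W^*(Q))}+\|\n s\|_{L_3(W^*(Q))}\,\ell_Q^{3/q}|c_Q|+\ell_Q^{3/p-1}e(Q).
$$
Summation of the $p$-th powers gives
$\|\n u\|_{L_p(T(Q_0))}\ls\|Du\|_{L_p}+{\cal C}_\infty+\cE_\infty<\infty$. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{s23}
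\subsection{Hardy inequality on the tree of squares}
\begin{lemma}[\cite{ARS}]\label{ltree}
The testing condition with the weights $\rho_Q$ holds if and only if
\begin{equation}\label{61}
\sum_Q\be_Q^p\rho_Q\Big(\sum_{R\supset Q}a_R\Big)^p\le C\sum_R\rho_Ra_R^p
\qquad\text{for all }a_R\ge0.
\end{equation}
\end{lemma}

\begin{proof}
We recall the argument. A sequence supported at $Q_0$ shows that \eqref{61} implies $M(Q_0)<\infty$. With
$m_Q=\be_Q^p\rho_Q$, the dual form of \eqref{61} is
$$
\sum_R\rho_R^{1-p'}\Big(\sum_{Q\subset R}m_Qy_Q\Big)^{p'}\le C\sum_Qm_Qy_Q^{p'},\qquad y_Q\ge0.
$$
Taking for $y$ the indicator of the subsquares of a given square, we get \eqref{05}. Conversely, the left-hand side equals
$\sum_R\rho_R^{1-p'}M(R)^{p'}\bar y_R^{\,p'}$, where $\bar y_R$ is the mean of $y$ over the subsquares of $R$
with the weights $m_Q$. Under \eqref{05} the required bound is the dyadic Carleson embedding theorem.
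\end{proof}

By monotone convergence it is enough to check \eqref{61} for finitely supported sequences.

\subsection{Electric field}
We need two classical facts about the equation $\div(s\n\eta)=0$. The first is the boundary Harnack
principle \cite{CFMS}, combined with the interior Harnack inequality. If $\eta$ is a positive solution in
$T(3R)$ which vanishes on the bottom, then
\begin{equation}\label{62}
\eta(x)\asymp\eta(x_R)\,g(x)/g_R,\qquad x\in T(2R).
\end{equation}
Also $g\asymp g_Q$ on $W^*(Q)$. The second is the bound $G(x,y)\gtrsim|x-y|^{-1}$ for the Green function, valid for
$|x-y|\le\frac12\operatorname{dist}(y,\dd\O)$; see \cite{GW}.

\begin{proof}[Proof of Theorem \ref{t2}]
{\it Sufficiency.} Let $u\in F_p(\O)$, and let $w_R=\n\eta_R$ be the free fields of Lemma \ref{lexp}. Denote by
$\eta_R^+$ the solution in $T(3R)$ with the boundary values $|\eta_R|$. By the maximum principle
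$|\eta_R|\le\eta_R^+$. The energy estimate and the Poincar\'e and Harnack inequalities give
$\eta_R^+(x_R)\ls\ell_R^2\al_R$. Put $a_R=\ell_R^2\al_R/g_R$. By \eqref{62}, $|\eta_R|\ls a_Rg_Q$ on $W^*(Q)$ for
$Q\subset R$. Caccioppoli's inequality gives $[w_R]_{2,W(Q)}\ls a_Rg_Q/\ell_Q$. Also
$[U_Q]_{2,W(Q)}\ls\ell_Q\al_Q=a_Qg_Q/\ell_Q$. So, by \eqref{25},
$$
\bar\be_Q(u)\ls\be_Q\,\frac{g_Q}{\ell_Q}\sum_{R\supset Q}a_R.
$$
Now \eqref{61} yields $\Sigma(u)\le C\sum\rho_Ra_R^p=C\sum\ell_R^3\al_R^p<\infty$, and Theorem \ref{t4} applies.

{\it Necessity.} Let $z$ be $p$-regular and $T(5Q_0)\subset\cU$. The sets
$W'(R)=\{x'\in R,\ 4\ell_R<t<5\ell_R\}$, $R\in\cQ$, are disjoint. For a finitely supported sequence $a_R\ge0$ put
$$
f=\sum_Ra_Rg_R\ell_R^{-2}\,\mathbf 1_{W'(R)},\qquad\ph(x)=\int_\O G(x,y)f(y)\,dy,\qquad u=\n\ph.
$$
Then $u\in F_p(\O)$ and $\|u\|^p_{F_p}\ls\|f\|^p_{L_p}=\sum\rho_Ra_R^p$. For $y\in W'(R)$ the function
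$G(\cdot,y)$ is a positive solution in $T(3R)$. The lower bound for $G$ and a Harnack chain give
$G(x_R,y)\gtrsim\ell_R^{-1}$. By \eqref{62},
$$
\ph\gtrsim g_Q\sum_{R\supset Q}a_R\quad\text{on }W(Q).
$$
On the other hand, $\ph$ vanishes on the bottom, so
$[\ph]_{1,W(Q)}\ls\ell_Q[u]_{1,T(Q)}\ls\ell_Q(|c_Q|+e(Q))$. By \eqref{52},
$$
\be_Q\,\frac{g_Q}{\ell_Q}\sum_{R\supset Q}a_R\ls e(Q).
$$
Now \eqref{53} and \eqref{03} give \eqref{61}, and it remains to use Lemma \ref{ltree}.
\end{proof}

\subsection{Lyapunov domains}
\begin{proof}[Proof of Theorem \ref{t3}]
We use the Schauder estimates for the Dirichlet and Neumann problems in divergence form (see, e.g.,
\cite{Li}). They show that, for some $\gamma>0$, every free field in $T(3R)$ satisfies
\begin{equation}\label{63}
\sup_{T(2R)}|w|+\ell_R^\gamma\sup_{x,y\in T(2R)}\frac{|w(x)-w(y)|}{|x-y|^\gamma}\ls[w]_{2,T(3R)}.
\end{equation}

{\it Sufficiency.} For $u\in F_p(\O)$, \eqref{25} and \eqref{63} give
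$\bar\be_Q(u)\ls\be_Q\sum_{R\supset Q}\ell_R\al_R$. Inequality \eqref{61} with $a_R=\ell_R\al_R$ shows that
$\Sigma(u)<\infty$, and Theorem \ref{t4} applies.

{\it Necessity.} Fix a basis $\{c^i\}$ of the kernel of $b(\n\phi(0))$. It has one element in the electric
case and two in the magnetic case. Lemma \ref{lfree} with $u=0$, $c=-c^i$ gives free fields $w^i$ in
$T(3Q_0)$ such that
$$
[w^i-c^i]_{2,T(3Q_0)}\ls\|\n s\|_{L_3(T(3Q_0))}+\sup_{3Q_0}|\n\phi-\n\phi(0)|.
$$
The right-hand side tends to zero with $\ell_{Q_0}$. In view of \eqref{63}, so does
$\sup_{T(2Q_0)}|w^i-c^i|$. In the magnetic case the projections of $c^1$, $c^2$ form a basis of $\R^2$. Hence, for
small $Q_0$, in both cases
\begin{equation}\label{64}
\be_Q\ls\sum_i\be_Q(w^i(x)),\qquad x\in T(Q_0),\quad Q\in\cQ.
\end{equation}

For a finitely supported sequence $a_R\ge0$ put $\ze=\sum a_R\chi_R$. We have
$|\n\ze|\ls\sum a_R\ell_R^{-1}\mathbf 1_{T(3R)}$. The inequality dual to \eqref{22} with $q=1$, $q_1=p'$ gives
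$\|\n\ze\|^p_{L_p}\ls\sum\ell_R^{3-p}a_R^p$. The fields $w^i$ are free and bounded in $T(2Q_0)$, so
$\ze w^i\in F_p(\O)$ and $\|\ze w^i\|_{F_p}\ls\|\n\ze\|_{L_p}$. Finally, $\ze\ge\sum_{R\supset Q}a_R$ on $W(Q)$.
If $z$ is $p$-regular, then \eqref{64}, Theorem \ref{t4} and \eqref{03} yield
$$
\sum_Q\be_Q^p\,\ell_Q^{3-p}\Big(\sum_{R\supset Q}a_R\Big)^p\ls\sum_i\Sigma(\ze w^i)
\ls\sum_i\|\ze w^i\|^p_{F_p}\ls\sum_R\ell_R^{3-p}a_R^p.
$$
This is \eqref{61} with $\rho_Q=\ell_Q^{3-p}$.
\end{proof}

\end{document}
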